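\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\tfrac{1}{2}}

\title{Discrete Affine Minimal Surfaces via Cramer's Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Craizer, Anciaux and Lewiner proved that discrete indefinite affine minimal surfaces are critical for the affine area, and that they can be reconstructed from a metric and a cubic form subject to three compatibility equations. We give simpler proofs of both results by working with the co-normal map. The first variation of the area of a face is a discrete divergence. The three compatibility equations come from one application of Cramer's rule, and their sufficiency follows from their necessity with no further calculation.
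\end{abstract}

\section{Introduction}

A smooth affine minimal surface with indefinite metric has, in asymptotic coordinates, a co-normal field that is the sum of two space curves. Lelieuvre's formulas recover the surface from this field \cite{NS}. The discrete form of these formulas, due to Konopelchenko and Pinkall \cite{KP}, is a standard tool in the theory of asymptotic nets \cite{BS}.

Craizer, Anciaux and Lewiner \cite{CAL} applied the discrete formulas to a sum of two polygons and proved two main theorems about the resulting nets. One says that they are critical points of a discrete affine area. The other says that a metric and a cubic form satisfying three compatibility equations, which generalize those of \cite{MU}, determine such a net up to affine equivalence. The second theorem was extended to non-minimal nets in \cite{AN,CAL2}. The minimal nets were later studied as smooth unions of bilinear patches in \cite{KaP}, and with singularities in \cite{C}.

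Here we reprove both theorems from the definitions. The larger simplification concerns existence and uniqueness. The proof in \cite{CAL} works with the immersion $q$ and its affine normal $\xi$. It needs eight expansions of $q_{11}$ and $q_{22}$, a lemma on the derivatives of the cubic form, a proposition on those of $\xi$, two computations of $q_{112}$ and a comparison of $\xi_{12}$ with $\xi_{21}$. We replace these by one linear relation among four vectors of $\R^3$. At a vertex, every quantity in the compatibility equations is a determinant formed from the co-normal and its four differences, and the equations express three of these determinants through the other seven. So once seven are matched with the prescribed data, the last three are automatically right. Since we construct the co-normal itself, minimality needs no separate check.

The original proof of the variational theorem is already short, and the gain there is smaller. Instead of moving one vertex and identifying the contributions of four faces, we differentiate one determinant and obtain a telescoping sum.

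The ingredients have precedents. Determinantal versions of the discrete metric and cubic form appear in \cite{KP}, linear systems for the co-normal of an asymptotic net in \cite{DNS}, and the expression of the metric through the two polygons in \cite{C}. Most of Lemma~\ref{face} is in \cite{CAL}; it is reproved below. Propagating a solution from face to face is a standard device, also used in \cite{CAL}. What we have not found elsewhere is the derivation of Proposition~\ref{necessity} and its use to prove its own converse.

Section 2 fixes the notation and Section 3 recalls the surfaces. Section 4 proves the variational property (Theorem~\ref{variational}), and Section 5 proves existence and uniqueness (Theorem~\ref{existence}).

\section{Preliminaries}

\noindent{\bf Notation.} We write $[x,y,z]=x\cdot(y\times z)$. We shall use the identity
\begin{equation}\label{cross}
(x\times y)\times(x\times z)=[x,y,z]\,x
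\end{equation}
and Cramer's rule, valid for any four vectors of $\R^3$:
\begin{equation}\label{cramer}
[x,y,z]\,w=[w,y,z]\,x+[x,w,z]\,y+[x,y,w]\,z .
\end{equation}

Let $\Omega\subset\R^2$ be a finite or infinite union of closed unit lattice squares, called {\it faces}, and let $D\subset\Z^2$ be the set of their vertices. An edge is {\it interior} if it lies in two faces, and a vertex is {\it interior} if it lies in four. For $f$ defined on $D$, the differences
\[
f_1(u+\h,v)=f(u+1,v)-f(u,v),\qquad f_2(u,v+\h)=f(u,v+1)-f(u,v)
\]
live on horizontal and vertical edges respectively. Repeating the operation gives $f_{12}=(f_1)_2=(f_2)_1$, which lives on faces.

\section{Definitions and properties}

Following \cite{CAL}, a {\it co-normal map} is a map $\nu:D\to\R^3$ such that, on every face, $\nu_{12}=0$ and
\[
F(u+\h,v+\h):=[\nu(u,v),\nu(u,v+1),\nu(u+1,v)]>0 .
\]
A {\it discrete affine minimal surface} is a map $q:D\to\R^3$ satisfying Lelieuvre's equations
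\begin{equation}\label{lelieuvre}
\begin{aligned}
q_1(u+\h,v)&=\nu(u,v)\times\nu(u+1,v),\\
q_2(u,v+\h)&=-\nu(u,v)\times\nu(u,v+1)
\end{aligned}
\end{equation}
for some co-normal map. Its {\it metric}, or quadratic form, is $F\,du\,dv$, and its {\it affine normal} is $\xi=q_{12}/F$.

Throughout we put
\[
a=\nu_1,\qquad b=\nu_2 .
\]
The condition $\nu_{12}=0$ says that $\nu$ maps each face to a parallelogram: $a$ has one value on both horizontal sides, and $b$ has one value on both vertical sides.

\begin{lemma}\label{face}
Evaluate $\nu$ at any corner of a face, and $q_1,q_2$ on the sides through that corner. Then
\begin{gather}
F=[\nu,b,a],\qquad q_1=\nu\times a,\qquad q_2=b\times\nu,\qquad q_{12}=b\times a,\label{frame}\\
q_1\times q_2=F\nu,\qquad q_2\times q_{12}=-Fb,\qquad q_{12}\times q_1=-Fa.\label{dual}
\end{gather}
In particular $\nu\cdot\xi=1$ and $[q_1,q_2,q_{12}]=F^2$.
\end{lemma}

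\begin{proof}
The first three formulas restate the definitions, because $\nu$ changes by $a$ along a horizontal side and by $b$ along a vertical one. Next, $q_{12}=(\nu+b)\times a-\nu\times a=b\times a$. Now \eqref{dual} follows from \eqref{cross}, and the last assertions follow from $\nu\cdot q_{12}=[\nu,b,a]=F$.
\end{proof}

For any co-normal map, $(\nu\times a)_2=b\times a=(b\times\nu)_1$. Hence \eqref{lelieuvre} has a solution $q$ whenever $\Omega$ is simply connected. On a connected $\Omega$, two solutions differ by a translation.

\section{Variational property}

Let $q:D\to\R^3$ be any map with $M=[q_1,q_2,q_{12}]>0$ on all faces. Its {\it affine area} is $\mathcal F(q)=\sum\sqrt M$, summed over the faces. The map is {\it variationally minimal} if
\[
\frac{d}{dt}\Big|_{t=0}\mathcal F(q+tV)=0
\]
for every $V:D\to\R^3$ supported on finitely many interior vertices. The derivative is taken term by term, so it is a finite sum. The restriction to interior vertices is implicit in \cite{CAL}, where each displaced vertex has four adjacent faces. It is needed, since a dilation changes the area of a finite surface.

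\begin{theorem}\label{variational}
Every discrete affine minimal surface is variationally minimal.
\end{theorem}

\begin{proof}
Work at the lower left corner of a face, and let $F'$ be the derivative of $\sqrt M$ at $t=0$. By Lemma~\ref{face}, differentiating the determinant $M$ gives
\begin{align*}
2F'&=\frac1F\big(V_1\cdot(q_2\times q_{12})+V_2\cdot(q_{12}\times q_1)+V_{12}\cdot(q_1\times q_2)\big)\\
&=\nu\cdot V_{12}-b\cdot V_1-a\cdot V_2 .
\end{align*}
To sum by parts, define on vertical and horizontal edges
\[
P(u,v+\h)=\nu(u,v)\cdot V_2-b\cdot V(u,v),\qquad
Q(u+\h,v)=a\cdot\big(V(u,v)+V(u+1,v)\big).
\]
Then $P_1=\nu\cdot V_{12}+a\cdot(V_2+V_{12})-b\cdot V_1$ and $Q_2=a\cdot(2V_2+V_{12})$, so
\[
2F'=P_1-Q_2 .
\]
In the sum over all faces, each interior edge occurs twice with opposite signs. Any other edge contributes zero, because $V$ vanishes at both its ends.
\end{proof}

\section{Structural equation and compatibility}

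From now on $\Omega$ is a connected surface, possibly with boundary. In other words, it is connected and no vertex belongs only to two diagonally opposite faces. At a vertex $(u,v)$ we abbreviate
\begin{gather*}
a^\pm=a(u\pm\h,v),\qquad b^\pm=b(u,v\pm\h),\\
F^{\varepsilon\delta}=F(u+\tfrac{\varepsilon}{2},v+\tfrac{\delta}{2}),\qquad \varepsilon,\delta=\pm .
\end{gather*}

\subsection{The cubic form}

The coefficients of the {\it cubic form} are defined in \cite{CAL} by
\[
A=[q_1(u-\h,v),q_1(u+\h,v),\xi],\qquad
B=[q_2(u,v+\h),q_2(u,v-\h),\xi],
\]
with $\xi$ taken on any face at $(u,v)$. Thus $A$ is defined at the ends of interior vertical edges, and $B$ at the ends of interior horizontal edges. By \eqref{frame}, \eqref{cross} and $\nu\cdot\xi=1$,
\begin{equation}\label{dets}
F^{\varepsilon\delta}=[\nu,b^\delta,a^\varepsilon],\qquad A=[\nu,a^-,a^+],\qquad B=[\nu,b^+,b^-].
\end{equation}
Along an interior vertical edge, $a^-$ and $a^+$ stay fixed while $\nu$ increases by $b$. Along an interior horizontal edge, $b^-$ and $b^+$ stay fixed while $\nu$ increases by $a$. Therefore
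\begin{equation}\label{diffs}
\begin{aligned}
A_2^\pm&:=A_2(u,v\pm\h)=[b^\pm,a^-,a^+],\\
B_1^\pm&:=B_1(u\pm\h,v)=[a^\pm,b^+,b^-].
\end{aligned}
\end{equation}

\subsection{Compatibility equations}

\begin{proposition}\label{necessity}
Let $\nu$ be any map with $\nu_{12}=0$, and define $F,A,B$ by \eqref{dets}, with no assumption on the sign of $F$. At every interior vertex,
\begin{equation}\label{compat}
\begin{aligned}
F^{--}F^{++}&=F^{+-}F^{-+}-AB,\\
F^{--}B_1^+&=F^{+-}B_1^-+BA_2^-,\\
F^{--}A_2^+&=F^{-+}A_2^-+AB_1^- .
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{dets} and \eqref{diffs}, Cramer's rule \eqref{cramer} for $(x,y,z,w)=(\nu,b^-,a^-,a^+)$ is the {\it structural equation}
\begin{equation}\label{structure}
F^{--}a^+=A_2^-\,\nu-A\,b^-+F^{+-}a^- .
\end{equation}
Applying to it the linear forms $[\nu,b^+,\cdot\,]$, $[b^+,b^-,\cdot\,]$ and $[b^+,a^-,\cdot\,]$ gives the three equations, in this order.
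\end{proof}

These are exactly the three compatibility equations of \cite[Section 5.3]{CAL}. The proof identifies them as Grassmann--Pl\"ucker relations among the five vectors $\nu,a^\pm,b^\pm$.

\subsection{Existence and uniqueness theorem}

The domain is left unspecified in the statement of \cite{CAL}. We prove existence on every simply connected $\Omega$, which includes rectangles and the whole plane. Example~\ref{ring} shows that this hypothesis cannot be dropped.

\begin{theorem}\label{existence}
Let $F>0$, $A$ and $B$ satisfy \eqref{compat} at all interior vertices. If $\Omega$ is simply connected, they are the coefficients of the metric and cubic form of a discrete affine minimal surface. Simply connected or not, any two discrete affine minimal surfaces on $\Omega$ with the same $F,A,B$ differ by an affine map of determinant $1$.
\end{theorem}

\begin{proof}
A {\it tile} on a face is a co-normal map on its four corners having the prescribed value of $F$. Tiles on two faces with a common edge {\it match} if they agree at both ends of the edge and, through \eqref{dets}, give at both ends the prescribed value of $A$ (for a vertical edge) or $B$ (for a horizontal edge).

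\smallskip\noindent{\it Step 1: a tile matches exactly one tile on each adjacent face.}
Suppose the new face is to the right. The old tile supplies the basis $\nu,b,a^-$ at one end of the common edge, and the new tile is determined by $a^+$. The requirements are that
\[
[\nu,b,a^+],\qquad[\nu,a^-,a^+],\qquad[b,a^-,a^+]
\]
take the prescribed values of $F$, $A$ and $A_2$. This just prescribes the three coordinates of $a^+$ in that basis. For the other directions, exchange the roles of $a^-$ and $a^+$, or of $(a,A)$ and $(b,B)$.

\smallskip\noindent{\it Step 2: matching around an interior vertex returns the initial tile.}
Take a tile on the face $--$ and the matching tiles on the faces $+-$ and $-+$. They supply $\nu,a^\pm,b^\pm$. Complete the fourth parallelogram by assigning $\nu+a^++b^+$ to the remaining corner.

The determinants of this map satisfy \eqref{compat} by Proposition~\ref{necessity}, and the prescribed data satisfy \eqref{compat} by hypothesis. By construction, the two sets of numbers have the same
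\[
F^{--},\quad F^{+-},\quad F^{-+},\quad A,\quad A_2^-,\quad B,\quad B_1^- .
\]
Since $F^{--}\neq0$, they also have the same $F^{++}$, $B_1^+$ and $A_2^+$. So the fourth parallelogram is a tile that matches both its neighbors. By Step 1 matching is a bijection, so the starting face and the direction of the turn are irrelevant.

\smallskip\noindent{\it Step 3: existence.}
Choose a tile on one face, that is, three vectors with $[\nu,b,a]=F$, and propagate it along chains of adjacent faces by Step 1. As $\Omega$ is simply connected, two chains with the same ends differ by insertions and deletions of back-and-forth steps and of full turns around interior vertices. By Steps 1 and 2, these do not affect the result. Every face thus receives one tile, and adjacent tiles match. Together the tiles form a co-normal map with the prescribed $F,A,B$, and \eqref{lelieuvre} gives the surface.

\smallskip\noindent{\it Step 4: uniqueness.}
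Let $q,\tilde q$ have the same $F,A,B$, with co-normal maps $\nu,\tilde\nu$. Let $T$ be the linear map taking $(\nu,b,a)$ to $(\tilde\nu,\tilde b,\tilde a)$ at a corner of one face. Both bases have determinant $F$, so $\det T=1$, and $T\nu$ has the same determinants \eqref{dets} as $\nu$. By Step 1 and connectedness, $T\nu=\tilde\nu$ everywhere. Since $Tx\times Ty=(T^{-1})^{t}(x\times y)$, equations \eqref{lelieuvre} show that $\tilde q-(T^{-1})^{t}q$ is constant.
\end{proof}

\begin{remark}
On a rectangle or the whole plane, Step 3 needs no topology. Tile one row and then extend along every column. Step 2 shows inductively that neighboring columns match.
\end{remark}

\begin{example}\label{ring}
Let $\Omega=[0,4]^2\setminus(1,3)^2$. It has no interior vertex, so \eqref{compat} imposes nothing. Prescribe $A=B=0$, with $F=2$ on the lower left face and $F=1$ elsewhere, and suppose a surface has these data. Crossing a horizontal edge preserves $a$. Crossing a vertical edge preserves $a/F$, by \eqref{structure}, which involves only the two faces at that edge. Hence one route from the lower left face to the upper right face preserves $a$, while the other halves it. This forces $a=0$, contradicting $F>0$.
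\end{example}

\end{document}
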